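# Norm Continuous Noises and their Product Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $E_0$-semigroup on $\mathcal B(H)$ gives a continuous tensor product of type I factors. In discrete time, the basic object behind such a structure is a $C^*$-algebra, namely an infinite tensor power with its shift. In continuous time the familiar candidates fail. The Weyl algebra is nonseparable and its shift is discontinuous, while the CAR algebra factorizes only in the graded sense. By a *$C^*$-noise* we mean a separable unital $C^*$-algebra with a pointwise norm continuous shift that factorizes as an ordinary tensor product at every real time.

We prove that every $E_0$-semigroup on $\mathcal B(H)$, of any type and any index, is the weak extension of an irreducible $C^*$-noise. The main tool is a density theorem: in every Arveson system, the operators that almost commute in norm with the algebras of all short intervals are strongly dense.

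We also prove that the Cuntz algebra $\mathcal O_\infty$ is a continuous tensor product of copies of itself, so that simple nuclear $C^*$-noises exist. The construction starts from fields that behave like a free flow at short distances and commute at long distances. The resulting $C^*$-noise has a canonical invariant pure state, whose product system is nontrivial and spatial of index zero.

## 1. Introduction

**Noises and product systems.** An $E_0$-semigroup $\vartheta$ on $\mathcal B(H)$ provides factorizations $H=E_t\otimes H$ with $\vartheta_t(a)=\mathbf 1\otimes a$. The spaces $E_t$ form its *Arveson system* [2]. Skeide [21] speaks of a *noise* when there is an invariant vector state or, for Hilbert modules, an invariant vector expectation. He identifies the product systems of noises as the spatial ones, defines their index, and computes it for the time shifts on time ordered and on full Fock modules.

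The picture behind the word *noise*, in [21] as in Tsirelson and Vershik [23] and in Hellmich, Köstler and Kümmerer [15], is a Bernoulli shift in continuous time. Every interval carries an algebra of observables. Disjoint intervals carry independent algebras, and together these make up the algebra of the union. So far this picture has been realized with von Neumann algebras, or with algebras of all adjointable operators.

**The missing $C^*$-algebra.** A discrete Bernoulli shift exists before any state or representation is chosen. It is the shift on a $C^*$-algebra such as $M_2\otimes M_2\otimes\cdots$. The continuous analogue would consist of separable unital $C^*$-algebras with
$$A_{s+t}=A_s\otimes A_t\qquad(s,t>0)$$
and with a time shift that is pointwise continuous in norm. We call this a *$C^*$-noise* (Definition 2.1).

Commutative examples are easy to find. One may take the continuous functions on the unit ball of $L^\infty(\mathbb R_+)$ with its weak\* topology. But each of the standard noncommutative constructions violates one of the requirements.

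- The Weyl algebras over $L^2(0,t)$ factorize. They are not separable, and the shift is not norm continuous.
- The algebras of compact operators on $E_t$ factorize and are separable. They have no unit, so there are no inclusions and no shift.
- The CAR algebra, from which Powers [20] obtained the first nonspatial $E_0$-semigroup, is separable and unital, and its shift is continuous. It is only a graded tensor product, and its even part does not factorize.
- The creation operators on the full Fock space, which underlie the free flows of [21, Section 9], generate $\mathcal O_\infty$ with a continuous shift. Here the algebras of disjoint intervals do not commute.

There is a common reason. An additive cocycle of a $C^*$-noise is always central (Corollary 2.3). So a noncommutative $C^*$-noise cannot be generated by additive processes, as a white noise would be.

Continuous tensor products go back to Araki and Woods [1] and to Guichardet [14]. Floricel and Ketelboeter [13] have developed an algebraic theory of $C^*$-product systems, whose definition does not include a norm continuous shift. We know of no noncommutative $C^*$-noise in the literature.

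**Results.** We show that $C^*$-noises underlie the whole theory of $E_0$-semigroups on $\mathcal B(H)$.

*For every $E_0$-semigroup $\vartheta$ on $\mathcal B(H)$ there is an irreducible separable unital $C^*$-algebra $A\subset\mathcal B(H)$ on which $\vartheta$ is pointwise norm continuous and which satisfies $A=A_t\otimes\vartheta_t(A)$ for all $t>0$* (Theorem 4.1).

No unit is assumed, so all type III systems are included. The statement appears to be new already for the CCR flow of index one. Our second result shows that a $C^*$-noise can be simple and nuclear.

*The Cuntz algebra $\mathcal O_\infty$ has a pointwise norm continuous flow and a covariant net of subalgebras $A(s,t)\cong\mathcal O_\infty$ such that $A(q,t)=A(q,s)\otimes A(s,t)$ for all $q<s<t$* (Theorem 7.1).

This $C^*$-noise has a vacuum state. The vacuum yields a primary noise in the sense of [21] whose index is zero (Theorem 7.2). The two results are proved independently. We do not claim that the algebras in the first one are simple or nuclear.

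**Methods and earlier work.** Both constructions pass through infinitely many scales and reduce, at each scale, the dependence of an observable on any single short interval. This strategy comes from the black noise of Tsirelson and Vershik [23]. Here the dependence has to be small in operator norm, and for Theorem 4.1 this has to be achieved inside a product system about which nothing is known.

The seminorm we use for this purpose is, up to normalization, the quantum Lipschitz constant of De Palma, Marvian, Trevisan and Lloyd [12]. In the duality argument of Section 3 we borrow the catalyst technique of Belovs and Yolcu [4] from quantum query complexity.

The exact relations of Section 5 are a special case of the deformed commutation relations in [7, 6]. They are a continuous version of the relations for right-angled Artin monoids studied by Crisp and Laca [10] and by Ivanov [16]. We analyse them with Pimsner's Toeplitz algebras [19] and an argument modelled on Kumjian [17].

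**Contents.** Section 2 defines $C^*$-noises and derives a property that all their elements must have. Section 3 shows that every Arveson system has many operators with an approximate form of this property. Section 4 assembles them into a $C^*$-noise. Sections 5 and 6 introduce locally free fields and express a field of given range through fields of much shorter range. Section 7 passes to the limit and computes the index. Section 8 collects open problems, and the appendix contains a Fock space construction.

**Conventions.** Hilbert spaces are separable. Inner products are linear in the second variable, and $\xi\eta^*$ is the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$. An $E_0$-semigroup on $\mathcal B(H)$ is a pointwise weak\* continuous semigroup of normal unital endomorphisms.

Subalgebras contain the unit. Between $C^*$-algebras, $\otimes$ is the minimal tensor product. The algebraic tensor product is written $\odot$. We say that $a$ and $b$ *doubly commute* if $a$ commutes with $b$ and with $b^*$.

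For a von Neumann algebra $M$, we denote by $\mathrm{UCP}(M)$ the set of all unital completely positive maps $M\to M$, normal or not. It is compact in the topology of pointwise weak\* convergence.

## 2. $C^*$-noises

In this section we give the definition and explain why examples are hard to find.

**2.1 Definition.** A ***$C^*$-noise*** consists of a separable unital $C^*$-algebra $A$, a pointwise norm continuous semigroup $(\sigma_t)_{t\ge0}$ of unital endomorphisms of $A$, and $C^*$-subalgebras $A_t$ $(t>0)$, such that
$$a\otimes b\longmapsto a\,\sigma_t(b)$$
defines an isomorphism $A_t\otimes A\to A$ which maps $A_t\otimes A_s$ onto $A_{t+s}$. It is ***primary*** if $\bigcup_tA_t$ is dense in $A$.

No state is part of the data. We write $A(s,t)=\sigma_s(A_{t-s})$.

**2.2 Proposition.** *Let $a$ be an element of a $C^*$-noise and let $t,\delta>0$. Then for every sufficiently short interval $I\subset[0,t]$, the element $a$ is within $\delta$ of an element commuting with $A(I)$.*

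*Proof.* By compactness of $[0,t]$, it suffices to show this for some neighbourhood $I$ of each point $s$. We may approximate $a$ by a finite sum of products $c\,\sigma_s(b)$ with $c\in A_s$, where $A_0=\mathbb C$. The factor $\sigma_s(b)$ is the limit of $\sigma_{s+\varepsilon}(b)$ as $\varepsilon\to0$.

For $0<\varepsilon<s$, let $L_\varepsilon\colon A=A_\varepsilon\otimes A\to A$ be the slice map of a state on $A_\varepsilon$. Then $L_\varepsilon\sigma_\varepsilon=\mathrm{id}$ and $L_\varepsilon(c)\in A_{s-\varepsilon}$. Hence
$$\|L_\varepsilon(c)-c\|\le\|c-\sigma_\varepsilon(c)\|\longrightarrow0 .$$
Finally, $L_\varepsilon(c)\sigma_{s+\varepsilon}(b)$ commutes with $A(s-\varepsilon,s+\varepsilon)$. ∎

**2.3 Corollary.** *If $x_t\in A_t$ and $x_{s+t}=x_s+\sigma_s(x_t)$ for all $s,t>0$, then every $x_t$ is central in $A$.*

*Proof.* We may assume that the $x_t$ are self-adjoint. In $A_t=A_{t/n}^{\otimes n}$, the spectrum of $x_t$ is the $n$-fold sum of the spectrum of $x_{t/n}$. So $x_{t/n}$ is within $\|x_t\|/n$ of a scalar. For large $n$, Proposition 2.2 gives $\|[a,x_t]\|\le n\cdot2\delta\cdot\|x_t\|/n$, and $\delta$ is arbitrary. ∎

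## 3. Operators of small influence

In this section we show that the necessary condition of Proposition 2.2 can be met, to any prescribed accuracy, by a dense set of operators in every Arveson system.

Fix an $E_0$-semigroup $\vartheta$ on $\mathcal B(H)$. Put $M_t=\vartheta_t(\mathcal B(H))'$ and $M([s,t])=\vartheta_s(M_{t-s})$. These are type I factors. The algebra $\mathcal B(H)$ is the von Neumann tensor product of $M_t$ and $\vartheta_t(\mathcal B(H))$. The algebra of an interval is the von Neumann tensor product of the algebras of its parts.

Fix $t>0$ and write $M=M_t=\mathcal B(E)$. Commutants of the algebras $M(I)$ are taken in $M$. The ***cells of generation $n$*** are the $2^n$ intervals of equal length into which $[0,t]$ divides. For $x\in M$ put
$$\iota_n(x)=\max_I\operatorname{dist}\bigl(x,M(I)'\bigr),$$
where $I$ runs over these cells and the distance is in operator norm. The seminorms $\iota_n$ decrease to a seminorm $\iota$, the ***influence***. We have $\iota(x)\le\|x\|$, $\iota(x^*)=\iota(x)$ and
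$$\iota(xy)\le\|x\|\iota(y)+\iota(x)\|y\|+\iota(x)\iota(y).\tag{3.1}$$

For each cell choose matrix units $e_{kl}$ of $M(I)$ and put $P_I(x)=\sum_ke_{k1}xe_{1k}$. This is the slice map onto $M(I)'$ of a normal state on $M(I)$. It satisfies $\|x-P_I(x)\|\le2\operatorname{dist}(x,M(I)')$.

**3.1 Theorem.** *Every $x\in M$ is the $*$-strong limit of a bounded sequence $x_k\in M$ with $\iota(x_k)\to0$.*

The proof goes by duality. If the theorem failed, one could turn some vector into an orthogonal one by acting on boundedly many cells, however fine the partition. The first two lemmas exclude this.

**3.2 Lemma.** *Let $\xi,\eta\in E$ be orthogonal, and put $\gamma(I)=\sup\{|\langle\eta,b\xi\rangle|:b\in M(I),\ \|b\|\le1\}$. Then the maximum of $\gamma(I)$ over the cells of generation $n$ tends to $0$.*

*Proof.* Otherwise, since $\gamma$ is monotone, König's lemma gives cells $I_n$ decreasing to a point $s$ with $\inf_n\gamma(I_n)>0$. By weak\* compactness there is $b\in\bigcap_nM(I_n)$ with $\langle\eta,b\xi\rangle\ne0$.

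For every $u>0$, the operator $\vartheta_u(b)$ lies in $\vartheta_s(\mathcal B(H))$, and $b$ commutes with $\vartheta_{s+u}(\mathcal B(H))$. Letting $u\to0$, we find that $b$ is in the centre of the factor $\vartheta_s(\mathcal B(H))$. So $b$ is a scalar, a contradiction. ∎

We say that $y\in M$ has ***degree at most $T$*** if, for all sufficiently large $n$,
$$\operatorname{ad}b_0\cdots\operatorname{ad}b_T\,(y)=0$$
whenever $b_k\in M(I_k)$ and $I_0,\dots,I_T$ are distinct cells of generation $n$. Here $\operatorname{ad}b=[b,\cdot\,]$. These derivations commute with one another.

**3.3 Lemma.** *An operator of finite degree is a scalar.*

*Proof.* We use induction on $T$. The case $T=0$ is clear. Let $y$ have degree at most $T$, where $T\ge1$. We may assume that $y$ is self-adjoint.

Let $I$ be a cell, let $b\in M(I)$, and let $\varphi$ be a normal functional on $M(I)$. We claim that $z=(\varphi\otimes\mathrm{id})([b,y])\in M(I)'$ has degree at most $T-1$. Take $b_1,\dots,b_T$ from distinct cells of a late generation.

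If one of these cells lies in $I$, the iterated commutator of $z$ vanishes. Otherwise $w=\operatorname{ad}b_1\cdots\operatorname{ad}b_T(y)$ commutes with the algebra of every cell of that generation inside $I$. So $w$ commutes with $b$, and the iterated commutator of $z$ is $(\varphi\otimes\mathrm{id})([b,w])=0$. This proves the claim.

By induction all these slices are scalars, so $[b,y]\in M(I)$. Consequently
$$y_I:=y-P_I(y)=\sum_k[y,e_{k1}]e_{1k}\in M(I).$$
Let $I$ run over one generation. Then $y-\sum_Iy_I$ commutes with every $M(I)$ and is a scalar. The diameter of the spectrum of $y$ is therefore the sum of the diameters of the spectra of the $y_I$. Thus there are scalars $c_I$ with $\sum_I\|y_I-c_I\|\le\|y\|$.

For $\xi\perp\eta$ we obtain $|\langle\eta,y\xi\rangle|\le\|y\|\max_I\gamma(I)$. This tends to $0$ by Lemma 3.2, so $y$ is a scalar. ∎

**3.4 Lemma.** *Let $\xi,\eta\in E$ be unit vectors and put $\psi(x)=\langle\xi,x\xi\rangle-\langle\eta,x\eta\rangle$. Let $n\in\mathbb N$ and $\varepsilon>0$, and let $T\ge1/(2\varepsilon)$ be an integer. Suppose that*
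$$|\psi(x)|\le\tfrac1{64}\qquad\text{whenever }\|x\|\le1\text{ and }\iota_n(x)\le\varepsilon .$$
*Then there is a contraction $y\in M$ with $\|y\xi-\eta\|\le\frac12$ which is a finite sum of operators, each acting on at most $T$ cells of generation $n$.*

*Proof.* Let $D\subset M_*$ be the union of the unit ball with the balls of radius $1/\varepsilon$ in the preannihilators of the algebras $M(I)'$. The polar of $D$ is $\{x:\|x\|\le1,\ \iota_n(x)\le\varepsilon\}$. By the bipolar theorem, $64\psi$ lies in the closed convex hull of $D$. Hence
$$\psi=\psi_0+\sum_I\psi_I,\qquad\|\psi_0\|\le\frac1{32},\qquad\sum_I\|\psi_I\|\le\frac1{64\varepsilon}\le\frac T{32},$$
where $\psi_I$ vanishes on $M(I)'$. We may take all these functionals hermitian. With their Jordan decompositions,
$$\langle\xi,\cdot\,\xi\rangle+\psi_0^-+\sum_I\psi_I^-=\langle\eta,\cdot\,\eta\rangle+\psi_0^++\sum_I\psi_I^+.\tag{3.2}$$

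Let $L$ and $L_I$ be infinite-dimensional Hilbert spaces. Put $L'=\bigoplus_IL_I$ and fix a unit vector $e\in L$. Represent $\psi_0^-$ and $\psi_0^+$ as vector functionals by $u_0,v_0\in E\otimes e^\perp$. Represent $\psi_I^-$ and $\psi_I^+$ by $c_I,c_I'\in E\otimes L_I$. Put
$$u=\xi\otimes e+u_0,\qquad v=\eta\otimes e+v_0,\qquad c=\bigoplus_Ic_I,\qquad c'=\bigoplus_Ic_I'.$$

Two vectors that define the same functional on a von Neumann algebra are related by a partial isometry in its commutant. By (3.2), there is a contraction $R\in\mathbf 1\otimes\mathcal B(L\oplus L')$ with $R(u\oplus c)=v\oplus c'$. Since $\psi_I^+=\psi_I^-$ on $M(I)'$, there are contractions $Q_I\in M(I)\bar\otimes\mathcal B(L_I)$ with $Q_Ic_I'=c_I$. The contraction $S=(\mathbf 1\oplus\bigoplus_IQ_I)R$ therefore satisfies
$$S(u\oplus c)=v\oplus c .$$
It is a finite sum of operators from the algebras $M(I)\bar\otimes\mathcal B(L\oplus L')$.

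The vector $c$ is returned unchanged, so it can be used repeatedly, as in [4]. On $E\otimes(L^{\oplus T}\oplus L')$, let $S_k$ act as $S$ on the $k$-th copy of $L$ together with $L'$, and as the identity on the other copies. Then $\widetilde S=S_T\cdots S_1$ maps $T^{-1/2}(u,\dots,u,c)$ to $T^{-1/2}(v,\dots,v,c)$.

Put $\tilde e=T^{-1/2}(e,\dots,e,0)$. The two vectors just displayed are within $(\frac1{32}+\frac1{32})^{1/2}=\frac14$ of $\xi\otimes\tilde e$ and of $\eta\otimes\tilde e$, respectively. The compression $y$ of $\widetilde S$ to $E\otimes\tilde e$ has the required properties. ∎

*Proof of Theorem 3.1.* Let $N$ be the set of all limits as in the theorem. By (3.1) it is a unital $*$-algebra.

Put $h(s)=\min(1,s^{-1/2})$. Suppose that $\|x\|\le1$ and that $x_k\to x$ is a sequence as in the theorem. Then the contractions
$$h(x_kx_k^*)\,x_k\tag{3.3}$$
also converge $*$-strongly to $x$. Their influence tends to $0$, by (3.1) and polynomial approximation of $h$.

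So the unit ball of $N$ is $\bigcap_{\varepsilon>0}K_\varepsilon$, where $K_\varepsilon$ is the $*$-strong closure of $\{x:\|x\|\le1,\ \iota(x)\le\varepsilon\}$. Each $K_\varepsilon$ is convex, hence weak\* compact. Thus $N$ is a von Neumann algebra.

Suppose $N\ne M$. Choose unit vectors $\zeta_1,\zeta_2$ in the range and in the kernel of a nontrivial projection commuting with $N$. Put $\xi=(\zeta_1+\zeta_2)/\sqrt2$ and $\eta=(\zeta_1-\zeta_2)/\sqrt2$. These vectors are orthogonal, and the corresponding functional $\psi$ vanishes on $N$. By compactness, $|\psi|\le\frac1{64}$ on some $K_\varepsilon$.

Lemma 3.4 now applies for every $n$, with the same $T$, and gives contractions $y_n$. Among any $T+1$ distinct cells of a generation $n'\le n$, each summand of $y_n$ avoids at least one. So a weak\* cluster point $y$ of the $y_n$ has degree at most $T$. It also satisfies $\operatorname{Re}\langle\eta,y\xi\rangle\ge\frac12$. This contradicts Lemma 3.3. ∎

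We need the theorem in a form that can be iterated.

**3.5 Corollary.** *Let $\mathcal V$ be a neighbourhood of $\mathrm{id}$ in $\mathrm{UCP}(M)$ and let $\varepsilon>0$. There are a generation of cells $I_1,\dots,I_N$, with $N\ge2$, and a map $\Phi\in\mathcal V$ of finite rank such that*

1. *$\Phi(M)\subset M(I_1)\odot\cdots\odot M(I_{N-1})\odot\mathbb C\mathbf 1$;*
2. *$\|\Phi(x)-P_{I_i}\Phi(x)\|\le\varepsilon\|x\|$ for all $i$ and all $x\in M$.*

*Proof.* We may assume that $\mathcal V$ is open. Fix an orthonormal basis $(e_j)$ of $E$. For a row $y=(y_1,\dots,y_d)$ with $yy^*=\sum_jy_jy_j^*\le\mathbf 1$, put
$$\Phi_y(x)=\sum_{j,l=1}^d\langle e_j,xe_l\rangle\,y_jy_l^*+\langle e_1,xe_1\rangle(\mathbf 1-yy^*).\tag{3.4}$$
This is a normal element of $\mathrm{UCP}(M)$ of finite rank. For the row $v$ with $v_j=e_je_1^*$, the maps $\Phi_v$ tend to $\mathrm{id}$ as $d$ exhausts the basis. Their preduals converge pointwise in norm. Fix $d$ with $\Phi_v\in\mathcal V$.

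By Theorem 3.1 and (3.3), applied to rows, $v$ is the $*$-strong limit of row contractions $y^k$ whose entries have influence tending to $0$. So $\Phi_{y^k}\to\Phi_v$, and there are $n_k\ge1$ with
$$\varepsilon_k:=\sup_{\|x\|\le1}\iota_{n_k}\bigl(\Phi_{y^k}(x)\bigr)\longrightarrow0 .$$
Let $P^k$ be the slice map of the last cell of generation $n_k$. Then $P^k\Phi_{y^k}\to\Phi_v$ as well. Fix $k$ with $P^k\Phi_{y^k}\in\mathcal V$ and $2\varepsilon_k\le\varepsilon$.

On each cell of generation $n_k$ take a map $\Lambda_I$ of the form $\Phi_v$. As their ranks increase, $\bigotimes_I\Lambda_I$ tends to $\mathrm{id}$, as one sees on product functionals. So $\Phi=(\bigotimes_I\Lambda_I)P^k\Phi_{y^k}$ eventually lies in $\mathcal V$, and it satisfies 1. Both $P^k$ and $\bigotimes_I\Lambda_I$ are contractions that leave every $M(I)'$ invariant. They do not increase $\iota_{n_k}$, and 2 follows. ∎

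## 4. The $C^*$-noise of an $E_0$-semigroup

In this section we iterate Corollary 3.5 through infinitely many scales. At each scale we also average over a short time shift, which produces norm continuity.

**4.1 Theorem.** *Let $\vartheta$ be an $E_0$-semigroup on $\mathcal B(H)$. There are a weak\* dense, $\vartheta$-invariant $C^*$-subalgebra $A\subset\mathcal B(H)$ and weak\* dense $C^*$-subalgebras $A_t\subset M_t$ which, with $\sigma_t=\vartheta_t|_A$, form a $C^*$-noise. If $\bigcap_t\vartheta_t(\mathcal B(H))=\mathbb C\mathbf 1$, it can be chosen primary.*

*Proof.* For $\Psi\in\mathrm{UCP}(M_\tau)$, we write $\Psi^\otimes$ for the map
$$\prod_i\vartheta_{i\tau}(x_i)\longmapsto\prod_i\vartheta_{i\tau}(\Psi(x_i))$$
on an algebraic tensor product of translates of $M_\tau$. It extends to a unital completely positive map on the minimal tensor product. For fixed $z$, the operator $\Psi^\otimes(z)$ depends weak\* continuously on $\Psi$.

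We also use the normal maps $S_w=\frac1w\int_0^w\vartheta_u\,du$. They satisfy
$$\|\vartheta_uS_w(x)-S_w(x)\|\le2u\|x\|/w.\tag{4.1}$$
Finally, fix a metric for the weak\* topology on the unit ball of $\mathcal B(H)$, and a dense sequence $(z_k)$ in the unit ball of $M_1$.

*Step 1: the recursion.* We construct lengths $1=t_1>t_2>\cdots$ and compact neighbourhoods $\mathcal V_n$ of $\mathrm{id}$ in $\mathrm{UCP}(M_{t_n})$. Each $\mathcal V_n$ is taken so small that the following holds.

> (D) For $k\le n$ there is a contraction $z$ in the algebraic tensor product of the cells of length $t_n$ in $[0,1]$ such that $\Psi^\otimes(z)$ is within $1/n$ of $z_k$ for all $\Psi\in\mathcal V_n$.

This is possible by Kaplansky's density theorem.

Suppose that $t_n$, $\mathcal V_n$ and constants $C_1,\dots,C_{n-1}\ge1$ have been chosen. Apply Corollary 3.5 to the interior of $\mathcal V_n$ with
$$\varepsilon_n=(n\,C_1\cdots C_{n-1})^{-1}.$$
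We obtain a map $\Phi_n$, and we let $t_{n+1}$ be the length of its cells. Since $\Phi_n$ has finite rank, there is $C_n\ge1$ such that each $\Phi_n(x)$ is a finite sum of elementary tensors, with last factor $\mathbf 1$, whose norms add up to at most $C_n\|x\|$.

Choose $0<w_n\le t_{n+1}$ so small that $S_{w_n}\Phi_n$ is still in the interior of $\mathcal V_n$. Because the last cell is unused,
$$R_n(\Psi)=S_{w_n}\circ\Psi^\otimes\circ\Phi_n$$
defines a continuous map $\mathrm{UCP}(M_{t_{n+1}})\to\mathrm{UCP}(M_{t_n})$. Choose $\mathcal V_{n+1}$ satisfying (D) and $R_n(\mathcal V_{n+1})\subset\mathcal V_n$.

An inverse limit of nonempty compact spaces is nonempty. So there are $\Psi_n\in\mathcal V_n$ with
$$\Psi_n(x)=\frac1{w_n}\int_0^{w_n}\vartheta_u\bigl(\Psi_{n+1}^\otimes\Phi_n(x)\bigr)\,du\qquad(n\ge1).\tag{4.2}$$
Let $A(s,t)\subset M([s,t])$ be the $C^*$-algebra generated by all $\vartheta_u\Psi_n(x)$ with $[u,u+t_n]\subset[s,t]$. Put $A_t=A(0,t)$, so that $A(s,t)=\vartheta_s(A_{t-s})$.

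By (4.1), $\vartheta$ is pointwise norm continuous on these algebras. In particular, the integrand in (4.2) is norm continuous. Each $\Psi_n$ has finite rank, so the algebras are separable.

*Step 2: factorization.* Put
$$\delta_n=\sup\Bigl\{\operatorname{dist}\bigl(\Psi_n(x),C^*(A(0,s),A(s,t_n))\bigr):\|x\|\le1,\ 0<s<t_n\Bigr\}.$$
Fix $x$, $s$ and $u$. The integrand in (4.2) is a sum of products of generators that belong to the shifted cells $u+I_i\subset[0,t_n]$. At most one of these cells has $s$ in its interior. The generators of all other cells lie in $A(0,s)$ or in $A(s,t_n)$.

There are two ways to treat the exceptional cell. Replacing $\Phi_n(x)$ by $P_{I_i}\Phi_n(x)$ removes it and shows that $\delta_n\le\varepsilon_n$. Approximating the $i$-th factor in each elementary tensor shows that $\delta_n\le C_n\delta_{n+1}$. Hence, for every $m>n$,
$$\delta_n\le C_n\cdots C_{m-1}\,\varepsilon_m\le1/m .$$

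So $\delta_n=0$ for all $n$, and $A(q,t)$ is generated by $A(q,s)$ and $A(s,t)$ whenever $q<s<t$. These two algebras act on different tensor factors of $H$. Therefore they generate their minimal tensor product.

*Step 3: density.* By (D), $A_1$ is weak\* dense in $M_1$. By Step 2, $A_m$ is then dense in $M_m$ for every integer $m$. For $t<m$, an element of $M_t$ that commutes with $A_t$ commutes with $A_m$ and is a scalar. So $A_t$ is dense in the type I factor $M_t$.

The closure $A_\infty$ of $\bigcup_tA_t$ is a primary $C^*$-noise, and its commutant is $\bigcap_t\vartheta_t(\mathcal B(H))$. This proves the last assertion of the theorem.

*Step 4: the part at infinity.* In general we must enlarge $A_\infty$. The $*$-algebra $A_1\odot\vartheta_1(\mathcal B(H))$ is dense in $\mathcal B(H)$. By Kaplansky's theorem and (3.4), the identity of $\mathcal B(H)$ is a limit of finite rank maps $\Theta\in\mathrm{UCP}(\mathcal B(H))$ with values in this $*$-algebra.

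As in Step 1, choose compact neighbourhoods $\mathcal W_n$ of $\mathrm{id}$, such maps $\Theta_n$, and numbers $w_n'>0$, so that
$$\Xi\longmapsto S_{w_n'}\circ(\mathrm{id}\otimes\Xi)\circ\Theta_n$$
sends $\mathcal W_{n+1}$ into $\mathcal W_n$. Here $(\mathrm{id}\otimes\Xi)(a\,\vartheta_1(b))=a\,\vartheta_1(\Xi(b))$. We take $\mathcal W_n$ so small that its members move the first $n$ elements of a fixed dense sequence in the unit ball of $\mathcal B(H)$ by less than $1/n$. Compactness gives finite rank maps $\Xi_n\in\mathcal W_n$ with
$$\Xi_n=S_{w_n'}\circ(\mathrm{id}\otimes\Xi_{n+1})\circ\Theta_n .$$

Let $A$ be generated by $A_\infty$ and all $\vartheta_u\Xi_n(x)$. It is separable, invariant and weak\* dense, and $\vartheta$ is pointwise norm continuous on it.

The integrals in the last recursion converge in norm. So $A=C^*(A_\infty,\vartheta_1(A))$, and by iteration $A=C^*(A_\infty,\vartheta_m(A))$ for all $m$. Taking $m\ge t$ and using $A_\infty=A_t\otimes\vartheta_t(A_\infty)$, we obtain $A=A_t\otimes\vartheta_t(A)$. ∎

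Every Arveson system comes from an $E_0$-semigroup [3], with $M_t=\mathcal B(E_t)$. So the theorem can be read as a statement about product systems.

**4.2 Corollary.** *For every Arveson system $(E_t)$ there are irreducible separable unital $C^*$-algebras $A_t\subset\mathcal B(E_t)$ with $A_s\otimes A_t=A_{s+t}$ under $E_s\otimes E_t=E_{s+t}$, such that $s\mapsto\mathbf 1_{E_s}\otimes a\otimes\mathbf 1_{E_{u-s}}$ is norm continuous on $[0,u]$ for all $a\in A_t$ and $u>0$.*

## 5. Locally free fields

We now turn to the simple nuclear example. In this section we introduce its building blocks. They satisfy the relations of the creation operators on a full Fock space up to a distance $r$, and they commute at larger distances.

Let $L^2_c$ be the space of compactly supported functions in $L^2(\mathbb R)$. Let $\ell$ be a linear map from $L^2_c$ to a unital $C^*$-algebra $B$ such that

**(F1)** $\ell(f)^*\ell(g)=\langle f,g\rangle\mathbf 1$ whenever $f$ and $g$ are supported in a common interval of length $r$.

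This relation allows two constructions. Let $I$ and $J$ be intervals of length at most $r$.

First, $gf^*\mapsto\ell(g)\ell(f)^*$ extends to a linear contraction $k\mapsto\ell[k]$ on the compact operators $L^2(I)\to L^2(J)$. This follows from the singular value decomposition.

Second, $g(\cdot)b\mapsto\ell(g)b$ extends to an integral $F\mapsto\int\ell(dy)F(y)$ on the Bochner space $L^2(J,B)$, and
$$\Bigl(\int\ell(dy)F(y)\Bigr)^*\Bigl(\int\ell(dy)G(y)\Bigr)=\int F(y)^*G(y)\,dy.\tag{5.1}$$
Integrals over longer intervals are defined by additivity.

For $f\in L^2(I)$ and $g\in L^2(J)$, let $W(f,g)\colon L^2(I)\to L^2(J)$ be the Hilbert–Schmidt operator with kernel $g(y)\,1_{\{|x-y|>r\}}\,\overline{f(x)}$.

**5.1 Definition.** Let $0\le\kappa\le1$. We call $\ell$ a ***locally free field of range $r$ and tolerance $\kappa$*** if it satisfies (F1) and the following two relations.

**(F2)** $\ell(f)$ and $\ell(g)$ doubly commute whenever their supports have distance at least $r(1+\kappa)$.

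**(F3)** For bounded $f$ and $g$, each supported in an interval of length $r$,
$$\bigl\|\ell(f)^*\ell(g)-\langle f,g\rangle\mathbf 1-\ell[W(f,g)]\bigr\|\le\kappa\|f\|_\infty\|g\|_\infty .$$

We denote by $C(r,\kappa)$ the universal unital $C^*$-algebra generated by such a field.

By (F1), $\ell$ is $L^2$-continuous on every bounded interval. So $C(r,\kappa)$ is separable, and $\sigma_t(\ell(f))=\ell(f(\cdot-t))$ defines a pointwise norm continuous flow on it.

Decreasing $\kappa$ gives quotient maps, and $C(r,0)$ is their inductive limit as $\kappa\downarrow0$. For $\kappa=0$, the identity (F3) extends by continuity to square integrable $f$ and $g$.

**5.2 Lemma.** *There is a state on $C(r,0)$ that vanishes on all $\ell(f)\ell(f)^*$. In particular, $C(r,\kappa)\ne0$.*

The proof is in the appendix.

**5.3 Lemma.** *Let $\ell$ have tolerance $0$. For a bounded interval $I$, let $B(I)$ be the unital $C^*$-algebra generated by $\ell(L^2(I))$.*

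1. *The normally ordered monomials $\ell(h_1)\cdots\ell(h_m)\ell(k_n)^*\cdots\ell(k_1)^*$, with $m,n\ge0$ and $h_i,k_j\in L^2(I)$, are total in $B(I)$.*
2. *Let $J$ be an interval of length at most $r$ that adjoins $I$ on the right. Then $\ell(f)^*b\,\ell(g)\in B(I)$ for $f,g\in L^2(J)$ and $b\in B(I)$. If $g_n\to0$ weakly in $L^2(J)$, then $\|\ell(f)^*b\,\ell(g_n)\|\to0$.*

*Proof.* 1. By (F3), $\ell(f)^*\ell(g)$ is a scalar plus a limit of sums of products $\ell(g')\ell(f')^*$ with $f',g'\in L^2(I)$. Induction on $m$ shows that the closed span of the monomials is invariant under left multiplication by $\ell(f)^*$. It is clearly invariant under left multiplication by $\ell(f)$, and it contains $\mathbf 1$.

2. For $h\in L^2(I)$ and $y\in J$, put $h^y=h\,1_{(-\infty,y-r)}$. This depends continuously on $y$. Relation (F3) gives
$$\ell(h)^*\ell(g)=\int\ell(dy)\,g(y)\,\ell(h^y)^*,$$
as one sees by approximating $y\mapsto h^y$ with step functions. Hence, for $F\in L^2(J,B)$,
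$$\ell(h)^*\int\ell(dy)F(y)=\int\ell(dy)\,\ell(h^y)^*F(y).$$
Let $b$ be a normally ordered monomial. Let $b^y$ be the same monomial with all functions truncated in this way. The last formula and (5.1) give
$$\ell(f)^*b\,\ell(g)=\int_J\overline{f(y)}\,g(y)\,b^y\,dy .$$
The map $y\mapsto b^y\in B(I)$ is a uniform limit of step functions, so both assertions hold for $b$. By 1 they hold in general. ∎

We shall use two published results.

**Toeplitz algebras** ([19, Theorems 3.4 and 4.4], [8, Section 4.6]). Let $B$ be a separable unital $C^*$-algebra. Let $X$ be a separable full Hilbert $B$-$B$-module with faithful unital left action. Let $\mathcal T_X$ be generated by $B$ and the creation operators $T_x$ on the full Fock module of $X$. Then $\mathcal T_X$ is universal for the relations $T_x^*T_y=\langle x,y\rangle$ and $T_{bxb'}=bT_xb'$. The inclusion $B\subset\mathcal T_X$ is a $KK$-equivalence. If $B$ is nuclear, so is $\mathcal T_X$.

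**The Kirchberg–Phillips theorem** ([18]). Suppose that a separable, unital, nuclear, simple, purely infinite $C^*$-algebra satisfies the UCT, has $K_1=0$, and has $K_0\cong\mathbb Z$ generated by $[\mathbf 1]$. Then it is isomorphic to $\mathcal O_\infty$.

**5.4 Theorem.** *For a field of tolerance $0$ in a nonzero $C^*$-algebra, $B(I)\cong\mathcal O_\infty$ for every bounded interval $I$ of positive length.*

*Proof.* If $I$ has length at most $r$, this follows from (F1) and the definition of $\mathcal O_\infty$. So assume that $B:=B(I)\cong\mathcal O_\infty$, and let $J$ be as in Lemma 5.3. We show that $B(I\cup J)\cong\mathcal O_\infty$.

By Lemma 5.3, the closed span $X$ of $B\,\ell(L^2(J))\,B$ is a Hilbert $B$-$B$-module with inner product $x^*y$. It contains isometries, so it is full. Its left action is faithful because $B$ is simple. By universality, $B(I\cup J)$ is a quotient of $\mathcal T_X$. In view of the two results quoted above, it remains to show that $\mathcal T_X$ is simple and purely infinite. That is, for $0\ne a\in\mathcal T_X$ we must find $c,d$ such that $cad$ is invertible.

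Let $\mathbb E\colon\mathcal T_X\to B$ be the vacuum expectation. Since $a$ is a nonzero operator on the Fock module, there are products $p,q$ of creation operators, possibly empty, with $\mathbb E(p^*aq)\ne0$. Since $B$ is simple and purely infinite, there are $b,b'\in B$ such that $a'=bp^*aqb'$ satisfies $\mathbb E(a')=\mathbf 1$. Then $a'-\mathbf 1$ lies in the closed span of the monomials
$$T_{x_1}\cdots T_{x_m}T_{y_k}^*\cdots T_{y_1}^*,\qquad m+k\ge1 .$$

Choose an orthonormal sequence $(g_n)$ in $L^2(J)$, and let $v_n$ be the isometry $T_{\ell(g_n)}$. By Lemma 5.3, $\|T_x^*v_n\|\to0$ for every $x\in X$. Hence $v_n^*a'v_n\to\mathbf 1$, and $v_n^*a'v_n$ is invertible for large $n$. ∎

## 6. Refining a locally free field

The algebras of adjacent intervals in Section 5 do not commute. In this section we express a field of range $r$ through commuting fields of much smaller range. Creation at a point $x$ will be replaced by creation on a translate $x+P$ of a set $P$ of small measure. The set $P$ is chosen so that its differences nevertheless cover all distances up to $r$.

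**6.1 Theorem.** *Let $r>0$ and $0<\kappa\le1$. Let $m\ge9$ be an integer with $5/m^4\le\kappa$ and $36r/m\le\kappa$, and put $\rho=r/m^4$. Let $D$ be the maximal tensor product of $C(m\rho,1)$, with field $\ell_0$, and of copies of $C(3\rho,1)$, with fields $\ell_j$ for $7\le j\le m^4-2$.*

*Then there are a unital equivariant homomorphism $\theta\colon C(r,\kappa)\to D$ and a union $P\subset[-r,r]$ of at most $2m^2$ closed intervals of length $\rho$ with the following property. For every $f\in L^2_c$, the element $\theta(\ell(f))$ lies in the $C^*$-algebra generated by the elements $\ell_0(g)$ and $\ell_j(g)$ with $\operatorname{supp}g\subset\operatorname{supp}f+P$.*

*Proof.* Put $s_j(x)=\ell_j(\rho^{-1/2}1_{[x,x+\rho]})$. This is an isometry that depends norm continuously on $x$. By (F1), $s_j(x)^*s_j(y)=0$ if $\rho\le|x-y|\le2\rho$. By (F2), $s_j(x)$ and $s_j(y)$ doubly commute if $|x-y|\ge7\rho$.

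Put
$$p_j=m^2\lfloor j/m^2\rfloor\rho,\qquad q_j=p_j-j\rho .$$
Each of $p_j$ and $q_j$ takes at most $m^2$ values. Let $P$ be the union of all $[p_j,p_j+\rho]$ and $[q_j,q_j+\rho]$. Then $0\in P\subset[-r,r]$. Define
$$K(x)=\prod_js_j(x+p_j)\,s_j(x+q_j).$$
All factors in this product doubly commute. Each $K(x)$ is an isometry, and $\sigma_t(K(x))=K(x+t)$.

The $j$-th part of $K(x)^*K(y)$ is
$$s_j(x+q_j)^*\,\bigl[s_j(x+p_j)^*s_j(y+q_j)\bigr]\,s_j(y+p_j).$$
It vanishes for $(j+1)\rho\le y-x\le(j+2)\rho$. These intervals cover $[8\rho,r]$. Also $p_j-q_j\le r-2\rho$ for all $j$. Therefore
$$\begin{aligned}&K(x)^*K(y)=0&&\text{if }8\rho\le|x-y|\le r,\\&K(x)\text{ and }K(y)\text{ doubly commute}&&\text{if }|x-y|\ge r+5\rho.\end{aligned}\tag{6.1}$$

Now define
$$\lambda(f)=\int\ell_0(dx)\,f(x)K(x)=\lim\sum_i\ell_0(f_i)K(x_i).\tag{6.2}$$
In the Riemann sums, $f=\sum_if_i$ is cut into pieces with short supports, and $x_i\in\operatorname{supp}f_i$. The map $\lambda$ is covariant and has the asserted localization. It remains to show that $\lambda$ is a locally free field of range $r$ and tolerance $\kappa$. For $c\in\mathbb Z$ we write $f^c=f\,1_{[c\rho,(c+1)\rho]}$.

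*Relation (F1).* Let $f$ and $g$ be supported in a common interval of length $r$. If $|c-c'|<m$, then $f^c$ and $g^{c'}$ are supported in a common interval of length $m\rho$. So (5.1) gives $\lambda(f^c)^*\lambda(g^{c'})=\langle f^c,g^{c'}\rangle$. If $|c-c'|\ge m$, then all distances between their supports lie in $[8\rho,r]$. By (6.1) and (6.2), both sides vanish. Summing over $c$ and $c'$ gives (F1).

*Relation (F2).* By (6.1) and (F2) for $\ell_0$, the operators $\lambda(f)$ and $\lambda(g)$ doubly commute when their supports have distance at least $r+5\rho$. This suffices, since $5\rho\le\kappa r$.

*Relation (F3).* Assume $\|f\|_\infty,\|g\|_\infty\le1$, and expand the expression in (F3) over the pairs $(f^c,g^{c+d})$. The pairs with $|d|<m^4$ contribute $0$, by (F1) and because $W(f^c,g^{c+d})=0$. The pairs with $|d|\ge m^4+6$ contribute $0$, by the double commutation just proved and because $W(f^c,g^{c+d})=g^{c+d}(f^c)^*$.

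Twelve values of $d$ remain. Fix one of them. The inner products $\langle f^c,g^{c+d}\rangle$ vanish. The operator $\sum_cW(f^c,g^{c+d})$ is an orthogonal sum of operators of norm at most $\rho$. So its image under $\lambda[\,\cdot\,]$ has norm at most $\rho$.

Next put $t_c=\lambda(f^c)^*\lambda(g^{c+d})$, so that $\|t_c\|\le\rho$. The two supports have distance at least $r-\rho\ge2m\rho$. By (F2) for $\ell_0$, the element $t_c$ is a limit of sums of terms
$$z\,\ell_0(h')\ell_0(h)^*,$$
where $z$ belongs to the other tensor factors of $D$, the function $h$ lives on the $c$-th interval, and $h'$ lives on the $(c+d)$-th. By (F1) for $\ell_0$,
$$t_c^*t_{c'}=0=t_ct_{c'}^*\qquad\text{if }0<|c-c'|<m .$$
So a sum of at most $m$ consecutive $t_c$ has norm at most $\rho$. The nonzero $t_c$ have their indices among $m^4+1$ consecutive integers. Hence $\|\sum_ct_c\|\le(m^3+1)\rho$.

Altogether, the norm in (F3) is at most $12(m^3+2)\rho\le36r/m\le\kappa$. ∎

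## 7. The Cuntz algebra as a continuous tensor product

In this section we iterate the refinement. Small tolerances keep the local algebras close to $\mathcal O_\infty$. The small measure of $P$ lets them factorize at every point.

**7.1 Theorem.** *There are a pointwise norm continuous flow $\sigma$ on $\mathcal O_\infty$ and unital $C^*$-subalgebras $A(s,t)$, for $-\infty\le s<t\le\infty$, with the following properties.*

1. *$A(-\infty,\infty)=\mathcal O_\infty$ and $\sigma_u(A(s,t))=A(s+u,t+u)$. Each $A(s,t)$ is the closure of the union of the algebras $A(s',t')$ with $s<s'<t'<t$.*
2. *Every $A(s,t)$ is isomorphic to $\mathcal O_\infty$.*
3. *For all $q<s<t$, multiplication is an isomorphism $A(q,s)\otimes A(s,t)\to A(q,t)$.*

*In particular, $A(0,\infty)\cong\mathcal O_\infty$ is a primary $C^*$-noise.*

*Proof. Step 1: the inductive system.* We construct algebras $C_n$ and unital equivariant homomorphisms $\theta_n\colon C_n\to C_{n+1}$. Each $C_n$ is the maximal tensor product of finitely many algebras $C(r,\kappa_n)$, with various ranges $r$ and a common tolerance $\kappa_n>0$. We call their fields the *fields of stage $n$*, and we denote the largest range by $r_n$.

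We start with $C_1=C(1,1)$. To pass from $n$ to $n+1$, we apply Theorem 6.1 with one large integer $m_n$ to all factors of $C_n$. Then we pass to the quotient in which all new fields have tolerance $\kappa_{n+1}$. Thus $r_{n+1}=r_n/m_n^3$.

For an open set $S$, let $C_n(S)$ be generated by $\mathbf 1$ and the fields of stage $n$ with test functions supported in $S$. For an interval $I=(s,t)$, put $I_n=(s+2r_n,\,t-2r_n)$. By Theorem 6.1,
$$\theta_n(C_n(I_n))\subset C_{n+1}(I_{n+1}).$$

It remains to choose $\kappa_n$ and $m_n$. Once $C_k$ is constructed, fix a dense sequence in $C_k(I_k)$ for every bounded interval $I$ with rational endpoints and $I_k\ne\emptyset$. This gives countably many pairs $(x,I)$. At stage $n$ we treat finitely many pairs from earlier stages, in such a way that each pair is treated at all sufficiently late stages. Write $x_n\in C_n(I_n)$ for the image of $x$.

Choose $\kappa_n$ so small that the following holds for the pairs treated at stage $n$.

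> (a) For each $I$ there is a unital copy of $\mathcal O_\infty$ in $C_n(I_n)$ that has distance less than $1/n$ from all the corresponding $x_n$.
>
> (b) Each $x_n$ is within $1/n$ of a normally ordered polynomial in the fields of stage $n$, with bounded test functions supported in $I_n$.

To see that this is possible, let the tolerance decrease to $0$. The algebras $C_n(I_n)$ form an inductive system with surjective connecting maps. By Lemma 5.2 and Theorem 5.4, the limit is generated by finitely many commuting unital copies of $\mathcal O_\infty$. So it is isomorphic to $\mathcal O_\infty\otimes\cdots\otimes\mathcal O_\infty\cong\mathcal O_\infty$.

In the limit, (b) holds by Lemma 5.3. Hence it holds for small positive tolerance. Moreover, $\mathcal O_\infty$ is semiprojective [5]. So the identity of the limit lifts to a unital homomorphism into some algebra of the system. An element $x_n$ and the lift of its image agree in the limit, so their distance tends to $0$ with the tolerance. This gives (a).

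Having fixed $\kappa_n$ and the polynomials in (b), choose $m_n$ so large that Theorem 6.1 applies to all fields of stage $n$ and the following holds.

> (c) Each of these polynomials changes by less than $1/n$ if each of its test functions is set to zero on a set of measure at most $14r_n/m_n$.
>
> (d) $r_{n+1}$ is at most one tenth of the smallest range of stage $n$.

Condition (c) can be met because the test functions are bounded and the fields are $L^2$-continuous.

Let $A(-\infty,\infty)$ be the inductive limit of the $C_n$, with the limit flow $\sigma$. It is nonzero by Lemma 5.2. Let $A(I)$ be the closure of the increasing union of the images of the $C_n(I_n)$. Covariance and the approximation by smaller intervals in 1 are immediate.

*Step 2: the local algebras.* By (a), every finite subset of $A(I)$ is arbitrarily close to a unital copy of $\mathcal O_\infty$ inside $A(I)$. Therefore $A(I)$ is nuclear.

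Let $a\in A(I)$ be positive of norm one. Choose a positive $a'$ in such a copy with $\|a-a'\|<\frac14$. There is $c$ in the copy with $c^*a'c=\mathbf 1$ and $\|c\|^2\le2$. Then $c^*ac$ is invertible. So $A(I)$ is simple and purely infinite.

Projections, unitaries and partial isometries in matrices over $A(I)$ can likewise be approximated over such copies. It follows that $K_1(A(I))=0$, that $[\mathbf 1]$ generates $K_0(A(I))$, and that $[\mathbf 1]$ has infinite order.

Finally, a separable nuclear $C^*$-algebra that is locally approximated by subalgebras satisfying the UCT satisfies the UCT [11, Theorem 1.1]. The Kirchberg–Phillips theorem gives $A(I)\cong\mathcal O_\infty$.

*Step 3: factorization.* If $I$ and $J$ are disjoint, then $I_n$ and $J_n$ have distance at least $4r_n$. By (F2), $A(I)$ and $A(J)$ commute.

Let $(x,I)$ be one of our pairs, and let $s$ be any point of $I$. It divides $I$ into intervals $I^-$ and $I^+$. Consider a field $\ell$ of stage $n$, with its set $P$ from Theorem 6.1. The open set
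$$Z=s-P+(-3r_{n+1},3r_{n+1})$$
has measure at most $2m_n^2\cdot7r_{n+1}=14r_n/m_n$.

Suppose that $f$ is supported in $I_n$ and vanishes on $Z$. Then $\operatorname{supp}f+P$ lies in $I_{n+1}$ and has distance at least $3r_{n+1}$ from $s$. So it lies in $I^-_{n+1}\cup I^+_{n+1}$. By Theorem 6.1, the image of $\ell(f)$ belongs to $C^*(A(I^-),A(I^+))$.

By (b) and (c), the image of $x$ is therefore within $2/n$ of this algebra, for all large $n$. Thus $A(I^-)$ and $A(I^+)$ generate $A(I)$. By approximation from inside, the same holds for every interval $I$. Both algebras are simple and nuclear, so multiplication is an isomorphism from their minimal tensor product onto $A(I)$. ∎

We now return to product systems. From here on we regard the fields of all stages as elements of the limit algebra. A state on $A(I)$ is called a ***vacuum*** if it vanishes on $\ell(f)\ell(f)^*$ for every $n$, every field $\ell$ of stage $n$, and every $f$ supported in $I_n$.

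**7.2 Theorem.** *Each $A(I)$ has exactly one vacuum, and it is pure. Let $(H,\Omega)$ be the GNS representation of the vacuum of $A(0,\infty)$. Then $(\sigma_t)_{t\ge0}$ extends to an $E_0$-semigroup $\vartheta$ on $\mathcal B(H)$, and $(H,\vartheta,\Omega)$ is a primary noise in the sense of [21, Section 7]. Its product system is nontrivial and has index zero, so it is of type $\mathrm{II}_0$.*

*Proof.* The states on $C_n$ that vanish on all $\ell(f)\ell(f)^*$ form a compact set, which is nonempty by Lemma 5.2. By (6.2), composition with $\theta_n$ maps this set for $n+1$ into the one for $n$. So there is a vacuum $\omega$ on $A(-\infty,\infty)$, and it restricts to a vacuum on each $A(I)$.

On a normally ordered polynomial, any vacuum gives the constant term. By (b), the vacuum of $A(I)$ is therefore unique. The vacua form a face of the state space, so it is pure. By uniqueness, $\omega$ is invariant under $\sigma$.

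A state on $A(0,t)\otimes A(t,\infty)$ with a pure restriction to one factor is a product state. So $H=E_t\otimes H$ with $E_t=\overline{A(0,t)\Omega}$, and $\sigma_t$ extends to the normal endomorphism $\vartheta_t(x)=\mathbf 1\otimes x$. The $\vartheta_t$ form a semigroup because $A(0,\infty)$ is irreducible.

For $a,b\in A(\varepsilon,\infty)$, $t<\varepsilon$ and $x\in\mathcal B(H)$,
$$\langle a\Omega,\vartheta_t(x)b\Omega\rangle=\langle\sigma_{-t}(a)\Omega,\,x\,\sigma_{-t}(b)\Omega\rangle .$$
Hence the predual semigroup is strongly continuous. The state of $\Omega$ is invariant, and the projections $\vartheta_t(\Omega\Omega^*)$ onto $E_t$ increase to $\mathbf 1$. So we have a primary noise with product system $(E_t)$. The spaces $E_t$ are infinite-dimensional, since $\mathcal O_\infty$ acts on them.

Suppose that the index is not zero. By [21, Section 6], the product system then contains a nontrivial Fock system with vacuum $\Omega$. Take a one-particle unit vector $v\in E_1$. It is orthogonal to $\Omega$. For every partition of $(0,1)$ into intervals $J$, it is a sum of vectors $v_J\in\overline{A(J)\Omega}$.

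Let $\ell$ be a field of stage $n$ and range $r$, and let $f$ be supported in $(2r_n,\infty)$. We use the notation of Section 6 with $j=m_n^4-2$. Each summand in (6.2) contains the two factors $s_j(x_i+p_j)$ and $s_j(x_i+q_j)$, and either of them can be moved to the far left.

Enlarge the supports of these two factors by $3r_{n+1}$ on both sides. The factors belong to the algebras of the resulting two subintervals of $(0,\infty)$. By (d), these intervals have distance at least
$$r-3\rho-6r_{n+1}\ge r-7r_{n+1}>r/4 .$$
An interval $J$ shorter than $r/4$ misses one of them. The adjoint of the corresponding factor commutes with $A(J)$ and annihilates $\Omega$. Hence $\ell(f)^*v_J=0$, and so $\ell(f)^*v=0$.

Thus $v$ defines a vacuum on $A(0,\infty)$. By uniqueness and irreducibility, $v$ is a multiple of $\Omega$. This is a contradiction. ∎

## 8. Open problems and outlook

**8.1 Simple nuclear $C^*$-noises for all product systems?** Theorem 4.1 covers every Arveson system but gives no information about ideals or nuclearity. Theorem 7.1 gives a simple nuclear algebra, but we have identified only one of its product systems. Does every nontrivial Arveson system arise from an irreducible representation of some $C^*$-noise on $\mathcal O_\infty$? We do not know the answer even for the symmetric Fock spaces.

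**8.2 Which $C^*$-algebras are continuous tensor products?** In any $C^*$-noise, the embeddings $a\mapsto a\otimes\mathbf 1$ and $a\mapsto\mathbf 1\otimes a$ of $A_1$ into $A_2=A_1\otimes A_1$ are homotopic through the maps $\sigma_t$. If the $A_t$ are Kirchberg algebras, these embeddings are therefore approximately unitarily equivalent [18]. In the primary case, $A=A_1^{\otimes\infty}$ is then strongly self-absorbing [22].

Under the UCT, this leaves $\mathcal O_\infty$, $\mathcal O_2$, and the tensor products of $\mathcal O_\infty$ with UHF algebras of infinite type. Theorem 7.1 settles the first case. We leave open the others, as well as the stably finite case and in particular the CAR algebra.

**8.3 Other von Neumann algebras?** Theorem 4.1 does not extend to all noises of von Neumann algebras. Let $F$ be a bounded function of a Poisson process on $[0,1]$. Suppose that, for each cell of some partition, $F$ is within $\delta$ in $L^\infty$ of a function that ignores this cell. Then adding a uniformly distributed point changes $F$ by at most $2\delta$, almost surely. If this holds for every $\delta$, then $F$ is constant.

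By the proof of Proposition 2.2, the commutative Poisson noise therefore contains no nontrivial adapted $C^*$-noise. The algebra of all operators on its $L^2$-space contains an irreducible one. It would be interesting to determine which of the continuous Bernoulli shifts of [15] admit a weakly dense $C^*$-noise.

## Appendix: Proof of Lemma 5.2

Let $\mathsf M$ be the monoid generated by the letters $x\in\mathbb R$, subject to $xy=yx$ for $|x-y|>r$. We use the standard cancellation property of partially commutative monoids [9]. For letters $x,y$ and $w,w'\in\mathsf M$, the equation $xw=yw'$ holds exactly in the following two cases:

- $x=y$ and $w=w'$;
- $|x-y|>r$, and $w=yw''$, $w'=xw''$ for some $w''\in\mathsf M$.

The elements of length $n$ are the classes of a finite Borel equivalence relation on $\mathbb R^n$. We give them the Lebesgue measure of a Borel transversal. This does not depend on the transversal, since permutations of coordinates preserve Lebesgue measure. The empty word gets mass one.

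Let $I$ be an interval of length at most $r$. The map $(x,w)\mapsto xw$ is injective on $I\times\mathsf M$. So $I$ times a transversal is part of a transversal, and the map preserves measure. For $f\in L^2(I)$, define $\ell(f)$ on $L^2(\mathsf M)$ by
$$(\ell(f)F)(xw)=f(x)F(w)\quad(x\in I),\qquad\ell(f)F=0\ \text{ outside }I\mathsf M .$$
Its adjoint is given by
$$(\ell(f)^*F)(w)=\int\overline{f(x)}\,F(xw)\,dx .$$
This formula does not involve $I$, so $\ell$ extends linearly to $L^2_c$.

Let $g$ be supported in an interval $J$ of length at most $r$. The two cases of the cancellation property give
$$(\ell(f)^*\ell(g)F)(w)=\langle f,g\rangle F(w)+g(y)\int_{|x-y|>r}\overline{f(x)}\,F(xw'')\,dx ,$$
where the second term is present only if $w=yw''$ with $y\in J$. This second term is $(\ell[W(f,g)]F)(w)$. So (F1) and (F3) hold with $\kappa=0$.

If the supports of $f$ and $g$ have distance at least $r$, the same formula gives $\ell(f)^*\ell(g)=\ell(g)\ell(f)^*$. The defining relations of $\mathsf M$ give $\ell(f)^*\ell(g)^*=\ell(g)^*\ell(f)^*$. This is (F2).

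Finally, the indicator function of the empty word is annihilated by every $\ell(f)^*$. Its vector state is the state required in Lemma 5.2. ∎
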